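# A computer-free proof of the classification of quasiprimitive groups with a transitive alternating subgroup

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are finite, and notation follows [At]. In characteristic 2, $O^\pm_{2m}(q)$ denotes the full orthogonal group. We write $x_p$ for the $p$-part of $x$, and $D(2,T)$ for the permutation group on $T$ generated by its holomorph and inversion.

We give a new proof of the following two theorems of Xia [X].

**Theorem 1.** *Let $G$ be quasiprimitive on $\Omega$, let $\alpha\in\Omega$, and let $H\cong A_n$ ($n\ge5$) be a transitive subgroup. Then one of the following holds.*

(a) *$G$ is almost simple with socle $L\ge H$, and either $L=H$ or $L=HL_\alpha$ is as in Theorem 2.*

(b) *$G\le D(2,A_n)$ is primitive with socle $A_n\times A_n$, and $H$ is regular.*

(c) *$n=6$, $G$ is primitive with socle $A_6\times A_6$, and $G\le S_6\wr S_2$ in product action on $36$ points.*

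**Theorem 2.** *Let $L=HK$ be simple, where $H,K$ are proper subgroups and $H\cong A_n$, $n\ge5$. Then one of the following holds.*

(a) *$L=A_{n+k}$ with $1\le k\le5$, and $K$ is $k$-transitive on $n+k$ points.*

(b) *$L=A_m$ and $K=A_{m-1}$, where $m$ is the index of a subgroup of $A_n$.*

(c) *$(L,n,K)$ is in Table 1.*

**Table 1.** Here $\mathcal U$ stands for the four groups $U_4(2)$, $U_4(2){:}2$, $3\times U_4(2)$, $(3\times U_4(2)){:}2$.

| $L$ | $n$ | $K$ |
|---|---|---|
| $A_6$ | 5 | $A_4$, $S_4$ |
| $A_{10}$ | 6 | $A_8$, $S_8$ |
| $A_{15}$ | 7, 8 | $A_{13}$, $S_{13}$ |
| $M_{12}$ | 5 | $M_{11}$ |
| $L_2(q)$, $q=11,19,29,59$ | 5 | $q{:}\frac{q-1}2$; $11$ ($q=11$); $29{:}7$ ($q=29$) |
| $L_4(3)$ | 6 | $3^3{:}L_3(3)$ |
| $U_3(5)$ | 7 | $5^{1+2}_+{:}8$ |
| $PSp_4(3)$ | 6 | $3^{1+2}_+{:}Q_8$, $3^{1+2}_+{:}2.A_4$ |
| $Sp_6(2)$ | 6, 7, 8 | $U_3(3){:}2$ |
| $Sp_6(2)$ | 8 | $3^{1+2}_+{:}8{:}2$, $3^{1+2}_+{:}2.S_4$, $L_2(8)$, $L_2(8){:}3$, $U_4(2){:}2$ |
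| $Sp_8(2)$ | 6–10 | $O_8^-(2)$ |
| $\Omega_7(3)$ | 8, 9 | $3^{3+3}{:}L_3(3)$ |
| $\Omega_7(3)$ | 9 | $3^3{:}L_3(3)$, $L_4(3)$, $L_4(3){:}2$, $G_2(3)$ |
| $\Omega_8^+(2)$ | 6–9 | $Sp_6(2)$ |
| $\Omega_8^+(2)$ | 8 | $\mathcal U$, $A_9$ |
| $\Omega_8^+(2)$ | 9 | $\mathcal U$, $A_8$, $S_8$, $2^4{:}15.4$, $2^6{:}15$, $2^6{:}15.2$, $2^6{:}15.4$, or $2^4{:}A_5\le K\le2^6{:}A_8$ |
| $P\Omega_8^+(3)$ | 8, 9 | $3^6{:}L_4(3)$ |
| $P\Omega_8^+(3)$ | 9 | $\Omega_7(3)$ |
| $\Omega_{10}^-(2)$ | 12 | $2^8{:}\Omega_8^-(2)$ |

The entry $(L,n)=(A_{15},8)$ is absent from the 2015 preprint [X]. It must be included, because $A_8\cong GL_4(2)$ is 2-transitive on 15 points. Otherwise the statements are unchanged.

**Previous work.** Xia proves Theorem 2 by a minimal-counterexample argument. It passes three times through the maximal factorizations of Liebeck, Praeger and Saxl [LPS], and settles most of the surviving groups by Magma searches. He deduces Theorem 1 using the following:

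- Praeger's O'Nan–Scott theorem for quasiprimitive groups;
- the Baddeley–Praeger classification of primitive overgroups of quasiprimitive groups;
- Guralnick's classification of subgroups of prime power index;
- a factorization theorem of Baumeister;
- the Liebeck–Praeger–Saxl memoir on regular subgroups;
- a further Magma search.

I know of no other direct proof. The general classification of factorizations of almost simple groups, completed in [GLWX] after [LX] and other papers, covers Theorem 2 in principle. It is much longer and also relies on computation.

**What is new.**

1. Theorem 1 is reduced to Theorem 2 by a one-page argument that uses none of the six items above (§3).
2. The classical groups are handled in one pass, with no minimal counterexample. One maximal factor bounds $n$, and the index of the other must divide $n!/2$ (§5).
3. All the subgroups $K$ are found by hand (§6).

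Like [X], the proof relies on [LPS], on [HLS] and [Gi] for exceptional and sporadic groups, and on the Atlas. It therefore depends on the classification of finite simple groups. The use of $p$-parts and Zsigmondy primes is standard from [LPS]. Section 4, and the short arguments for $L_2(q)$, $L_4(3)$ and $P\Omega_8^+(3)$, follow [X].

## 2. Standard facts

Maximal subgroups, element orders and centralizer orders of individual small groups are taken from [At].

**(F)** If $L=HK$ and $K\le B\le L$, then $B=(H\cap B)K$. Hence $D=|L:B|$ divides $|H|$, and $|B:K|$ divides $c=|H|/D$. For $N\trianglelefteq B$, the index $|N:K\cap N|$ also divides $c$.

**(R)** [KL, 5.3.7] If $A_n$ embeds in $PGL_\delta(\overline{\mathbb F}_p)$, then $n\le\delta+2$, except possibly when
$$(n,\delta)\in\{(5,2),(6,3),(7,4)\}\quad\text{or}\quad(n,\delta,p)\in\{(6,2,3),(7,3,5),(8,4,2),(8,5,2)\}.$$
Legendre's formula gives $|A_n|_2\le2^{n-2}$, and $|A_n|_p\le p^{(n-1)/2}$ for odd $p$. So for $\delta\ge3$,
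$$n\le\max(8,\delta+2),\qquad |A_n|_p\le\begin{cases}2^{\max(6,\delta)}&p=2,\\ p^{(\delta+1)/2}&p\text{ odd}.\end{cases}\tag{1}$$

**(Z)** (Zsigmondy.) For $e\ge3$ and $(q,e)\ne(2,6)$ there is a prime $r(q,e)$ modulo which $q$ has order $e$. It is $\equiv1\pmod e$.

Also, $4\nmid q^2+1$, and the odd primes dividing $q^2+1$ are $\equiv1\pmod 4$. So if the odd part of $q^2+1$ divides $|A_9|$, then $q\le3$. If it divides $|A_{10}|$, then $q\in\{2,3,7\}$.

**(J)** (Jordan; see [DM].) A primitive group of degree $n$ contains $A_n$ if it contains a 3-cycle, or an $s$-cycle for a prime $s\le n-3$. A transitive group containing an $s$-cycle for a prime $s>n/2$ is primitive.

**(S)** The lists of maximal subgroups, with Sylow's theorem, give the following.

- $A_7$ has no subgroup of index 28 or 63.
- $A_8$ has none of index 63 or 240.
- $A_9$ has none of index 240 or 960.
- $A_{10}$ has no subgroup of order 75, and its subgroups of index 120 are the stabilizers of 3-sets.

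**(Q)** Let $q$ be even and $m\ge3$. The cosets of $O^\varepsilon_{2m}(q)$ in $Sp_{2m}(q)=Sp(V)$ correspond to the quadratic forms of type $\varepsilon$ that polarize to the symplectic form. If $q=2$ and $Q$ has type $\varepsilon$, then $v\mapsto Q+(v,\cdot)$ identifies the nonsingular vectors with the forms of type $-\varepsilon$. An element $g\in O^\varepsilon_{2m}(q)$ lies in $\Omega^\varepsilon_{2m}(q)$ if and only if $\dim[V,g]$ is even.

**(BT)** (Borel–Tits.) In a simple group of Lie type in characteristic $p$, a subgroup $K$ with $O_p(K)\ne1$ lies in a maximal parabolic subgroup.

## 3. Theorem 2 implies Theorem 1

**Lemma 3.** *If $A_n=XY$ with $n\ge5$, where $X$ and $Y$ have the same index $m>1$, then $n=m=6$.*

*Proof.* We have $m\ge n$ and $m^2\mid n!/2$, which settles $n\le7$.

For $n\ge8$, Bertrand's postulate gives a prime $s$ with $n/2<s\le n-3$. Then $s\nmid m$, so $X$ and $Y$ both contain $s$-cycles. By (J) they are intransitive, so they fix nonempty proper subsets $\Gamma$ and $\Delta$ respectively. Then $|\Gamma^g\cap\Delta|$ is the same for all $g\in XY=A_n$, which is false. ∎

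Let $G,H$ be as in Theorem 1, and let $M$ be a minimal normal subgroup of $G$. Then $M$ is transitive, and $|\Omega|$ divides $n!/2$.

**$M$ is nonabelian.** Otherwise $|\Omega|=p^k$ and $H$ embeds in $GL_k(p)$.

If $n\le8$, the subgroups of $A_n$ show that $p^k=n\in\{5,7,8\}$. Then $5\nmid|GL_k(p)|$, a contradiction.

If $n\ge9$, then $k\ge n-2$ by (R), so $p=2$ and $H_\alpha$ is a Hall $2'$-subgroup of $A_n$. It contains a 5-cycle and $\lfloor n/3\rfloor$ disjoint 3-cycles, one of which meets the 5-cycle. By (J), these two cycles generate an alternating group of degree at least 5. This group has even order, a contradiction.

**$H$ lies in $M\times C$, where $C=C_G(M)$.** Write $M=T_1\times\dots\times T_k$ with $T_i\cong T$ simple. Since $G=MG_\alpha$, the group $G_\alpha$ permutes the $T_i$ transitively. So the projections $R_i\le T_i$ of $M_\alpha$ have a common index $m$.

- If $m>1$, then $m^k$ divides $|\Omega|$.
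- If $m=1$, then by Scott's lemma $M_\alpha$ is a product of full diagonal subgroups, each involving $\ell\ge2$ factors. So $|\Omega|=|T|^{k-k/\ell}$, which is divisible by $2^k$ because 4 divides $|T|$.

In both cases the $k$th power of a prime divides $n!/2$, so $k<n$. Hence $H$ normalizes every $T_i$. As $\mathrm{Out}(T)$ is solvable, $H\le M\times C$.

If $C\neq1$, then $C$ is transitive, so $M$ and $C$ are regular and isomorphic. Thus in every case $H$ embeds in $T$, and
$$|\Omega|\le|H|\le|T|.\tag{2}$$

**Case $C\ne1$ or $m=1$.** By (2), $k=1$ in the first case and $k=\ell=2$ in the second. In both, $H\cong T$ is regular, and $M\times C\cong T\times T$ acts with a diagonal point stabilizer. This action is primitive, and its normalizer in $\mathrm{Sym}(\Omega)$ is $D(2,T)$. So (b) holds.

**Case $C=1$, $k=1$.** Here $G$ is almost simple and $M=HM_\alpha$. So (a) holds.

**Case $C=1$, $k\ge2$, $m>1$.** The group $H\le M$ is transitive on the cosets of $R_1\times\dots\times R_k$. Let $Y_i\le H$ be the preimage of $R_i$ under the $i$th projection. Then $|H:Y_i|=m$ and $|H:Y_1\cap Y_2|=m^2$, so $H=Y_1Y_2$.

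Lemma 3 gives $n=m=6$, and $6^k\mid360$ gives $k=2$. Since $T$ contains $A_6$ and has a subgroup of index 6, we get $T=A_6$ and $R_i\cong A_5$. The subdirect subgroup $M_\alpha$ of $R_1\times R_2$ is not diagonal, because $|\Omega|\le360$. So $M_\alpha=R_1\times R_2$, and $G\le S_6\wr S_2$ in product action. Since $G$ interchanges $T_1$ and $T_2$, it is primitive. So (c) holds. ∎

## 4. Theorem 2 for non-classical groups

All factorizations of the exceptional simple groups of Lie type are listed in [HLS], and none has an alternating factor. Those of the sporadic simple groups are listed in [Gi], and only $M_{12}=A_5M_{11}$ has one.

Let $L=A_m$. If $m=6$, then $H=A_5$ is a point stabilizer in one of the two actions of degree 6, and (a) holds for that action. This includes the first row of Table 1.

For $m\ge7$, [LPS, Theorem D and Remark 2] says that one factor $X$ satisfies $A_{m-k}\trianglelefteq X\le S_{m-k}\times S_k$ with $1\le k\le5$, and the other is $k$-homogeneous. There are two exceptions, neither with an alternating factor:

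- $m=8$, where one factor is $AGL_3(2)$ and the other has a normal subgroup of order 15;
- $m=10$, where the factors have normal subgroups $L_2(8)$ and $A_5\times A_5$.

If $X=H$, then $H$ is the pointwise stabilizer of $m-n\le5$ points, and (a) holds. If $X=K$ and $k=1$, then (b) holds.

If $X=K$ and $k\ge2$, then $H$ is 2-homogeneous of even order, hence 2-transitive. By the list of 2-transitive groups [DM, §7.7], $(n,m)$ is $(6,10)$, $(7,15)$ or $(8,15)$. None of these is 3-homogeneous: $L_2(9)$ has two orbits on triples, and the other two preserve the lines of $PG(3,2)$. So $k=2$, and $K$ is $A_{m-2}$ or $S_{m-2}$, as in Table 1.

## 5. Classical groups: reduction to a short list

Let $L$ be classical of dimension $d$ over $\mathbb F_q$, where $q=p^f$, and not isomorphic to an alternating group. Choose maximal subgroups $A\ge H$ and $B\ge K$, and put $D=|L:B|$. Set
$$\mathcal S=\{PSp_4(3),\ Sp_6(2),\ Sp_8(2),\ \Omega_7(3),\ \Omega_8^+(2),\ P\Omega_8^+(3)\}.$$

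**Proposition 4.** *If $L\notin\mathcal S$, then $B=P_1$ up to automorphisms, and one of the following holds: $L=L_4(3)$; $(L,A)=(U_3(5),A_7)$; $(L,A)=(\Omega_{10}^-(2),A_{12})$; or $(L,A)=(L_2(q),A_5)$ with $q\in\{11,19,29,59\}$.*

Here $P_i$ is the stabilizer of a totally singular $i$-space (any $i$-space in the linear case). The group $N_i$ is the stabilizer of a nondegenerate $i$-space or a nonsingular point.

### The input from [LPS]

Theorem A of [LPS], for simple $L\notin\mathcal S$ of order divisible by 5, gives one of the following.

(i) $L=L_3(q)$ with $q\ge4$, and the factors are a parabolic subgroup and a Singer normalizer.

(ii) $L=PSp_4(q)$ with $q\ge4$, and each factor is parabolic or of type $O_4^\pm(q)$, $Sp_2(q^2)$, $Sp_2(q)\wr2$ or $Sz(q)$.

(iii) $L=P\Omega_8^+(q)$ with $q\ge4$. Up to triality, each factor is $P_1$ or $\Omega_7(q)$, or has index with $p$-part at least $q^6/2$.

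(iv) Up to automorphisms, $\{A,B\}=\{X,Y\}$, where $X$ and $Y$ have types listed in one row of Table 2.

The additions to [LPS] recorded in [GGS] and [GLWX] concern only non-simple groups. In Table 2, $b$ is prime, and side conditions that we do not need are dropped.

We have added two columns. The last is a lower bound for $|L:Y|_p$ when $Y\neq P_m$, read from the order formulae. The column $\delta$ gives a dimension in which every nonabelian composition factor of $X$ embeds projectively in characteristic $p$. The simple group $H$ embeds in a composition factor of $A$, so (R) and (1) apply with this $\delta$ when $A=X$.

**Table 2.**

| | $L$ | $X$ | $\delta$ | $Y$ | bound |
|---|---|---|---|---|---|
| 1 | $L_d(q)$, $d\ge4$ | $P_1$ | $d-1$ | $GL_{d/b}(q^b).b$ | $q^{d^2(1-1/b)/2}/b_p$ |
| 2 | $L_{2m}(q)$, $m\ge2$ | $P_1$ | $2m-1$ | $Sp_{2m}(q)$ | $q^{m(m-1)}$ |
| 3 | $U_{2m}(q)$, $m\ge2$ | $N_1$ | $2m-1$ | $P_m$, $Sp_{2m}(q)$, $GL_m(q^2).2$ | $q^{m(m-1)}$ |
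| 4 | $PSp_{2m}(q)$, $m\ge3$ | $P_1$, $N_2$, $O^\pm_{2m}(q)$ ($p=2$) | $2m$ | $Sp_{2m/b}(q^b).b$ | $q^{m^2(1-1/b)}/b_p$ |
| 5 | $Sp_{2m}(q)$, $m\ge3$, $p=2$ | $O^-_{2m}(q)$ | $2m$ | $P_m$, $Sp_m(q)\wr2$ | $q^{m^2/2}/2$ |
| 6 | $\Omega_7(q)$, or $Sp_6(q)$ if $p=2$; $q\ge4$ | $P_1$, $N_1$, $N_2$, $O_6^\pm(q)$ | 6 | $G_2(q)$ | $q^3$ |
| 7 | $\Omega_{2m+1}(q)$, $m\ge3$, $p$ odd | $N_1^-$ | $2m$ | $P_m$; for $p=3$ also $PSp_6(q)$ ($m=6$), $F_4(q)$ ($m=12$) | $q^{2m}$ |
| 8 | $P\Omega^\pm_{2m}(q)$, $m\ge5$ | $P_1$, $N_1$, $N_2$ | $2m-1$, or $2m-2$ if $p=2$ | $GU_m(q)$, $O_m^\pm(q^2)$; in plus type also $P_m$, $GL_m(q).2$, $Sp_2(q)\otimes Sp_m(q)$, $\Omega_9(q)$ ($m=8$) | $q^{2m-1}$ |
| 9 | $\Omega_8^-(q)$, $p=2$ | $N_1$ | 6 | $L_2(q^4).2$ | $q^7$ |
| 10 | $Sp_{2m}(2)$, $m\ge5$ | $O^-_{2m}(2)$ | | $O^+_{2m}(2)$ | |
| 11 | $L_2(q)$, $q=11,19,29,59$ | $P_1$ | | $A_5$ | |
| 12 | $U_3(5)$ | $P_1$ | | $A_7$ | |
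| 13 | $\Omega_{10}^-(2)$ | $P_1$ | 8 | $A_{12}$ | $2^{11}$ |
| 14 | $L_5(2)$ | $P_2$ | 3 | $31{:}5$ | $2^{10}$ |
| 15 | $PSp_6(3)$ | $P_1$ | 4 | $L_2(13)$ | $3^8$ |
| 16 | $U_4(3)$ | $P_1$, $P_2$, $PSp_4(3)$ | 4 | $L_3(4)$ | $3^4$ |
| 17 | $U_9(2)$ | $P_1$ | 7 | $J_3$ | $2^{29}$ |
| 18 | $U_6(2)$ | $N_1$ | 5 | $U_4(3).2$, $M_{22}$ | $2^7$ |
| 19 | $U_{12}(2)$ | $N_1$ | 11 | $Suz$ | $2^{53}$ |
| 20 | $\Omega_{24}^+(2)$ | $N_1$ | 22 | $Co_1$ | $2^{111}$ |

### Proof of Proposition 4

Throughout, we use that $D$ divides $n!/2$.

In (i) and (ii), $H$ embeds in $L_2(q^2)$, because $3\nmid|Sz(q)|$. So $|H|=60$, or $|H|=360$ and $q\ge9$. Then $D>q^3>|H|$, a contradiction.

In (iii), $n\le10$, so $D_p\le2^7$ and $B$ is $P_1$ or $\Omega_7(q)$. Thus $D=(q+1)(q^2+1)(q^3+1)$ or $D=q^3(q^4-1)/(2,q-1)$. By (Z), $q=7$. Then $43$ or $7^3$ divides $D$, a contradiction.

So (iv) holds. We postpone row 10, and row 2 with $B=X$, to Step 4.

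**Step 1: $B=Y\ne P_m$.** In rows 11 and 12, $A=X$ is solvable, which is impossible. Elsewhere the last column contradicts (1), except in three cases.

- *Rows 2 and 3 with $m=2$.* By (R), $n\le6$ or $(n,p)=(7,5)$. So $q^2\mid D$ gives $q\le3$, and then $5\nmid|A|$.
- *Rows 2 and 3 with $m=3$, $q=2$.* Here $n\le8$, but 31 or 11 divides $D$.
- *Row 6.* Here $n\le8$, but $D=q^3(q^4-1)/(2,q-1)$ does not divide $|A_8|$ for $q\ge4$.

**Step 2: $B=Y=P_m$.** In row 3, $D=\prod_{i=1}^m(q^{2i-1}+1)$. If $m\ge3$, then $r(q,4m-2)$ divides $D$ and exceeds $n$. If $m=2$, then $n\le7$, and $q\ge4$ because 5 divides $|A|$. So $D$ is 325, 756 or more than 2520, and does not divide $|A_7|$.

In rows 5, 7 and 8, $D=\prod_{i=1}^k(q^i+1)$, with $k=m,\,m,\,m-1$ respectively. In each case $n\le2k+3$.

- If $k=3$, then $q\le3$ by (Z), so $L\in\mathcal S$.
- If $k=4$ or 5, then $r(q,8)\ge17>n$.
- If $k\ge6$, then for $j=k-2,k-1,k$ we have $r(q,2j)\le n<4j+1$, so $r(q,2j)=2j+1$. But three consecutive odd numbers greater than 3 are not all prime.

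**Step 3: $B=X$, $A=Y$.** Rows 11–13 appear in the conclusion. In rows 14 and 15, $Y$ contains no $A_5$. In row 16, $n\le6$ and $7\mid D$. In row 17, $n\le11$ and $19\mid D$.

In the other rows we bound $n$ using $Y$:

- In rows 1, 4, 5, 7, 8 and 9, take $\delta=\lfloor d/2\rfloor$. The exceptions are $F_4(q)$, with $\delta=25$, and $\Omega_9(q)$ for odd $q$, with $\delta=9$.
- In row 6, take $\delta=7$, or $\delta=6$ if $p=2$.
- In rows 3, 18 and 19, take $\delta=d$.

*(a) $B=P_1$.* In row 8, $D$ is divisible by $r(q,2m)$ or $r(q,2m-2)$, and these exceed $n$.

In rows 1, 4 and 6, $D=(q^e-1)/(q-1)$, with $e=d,\,d,\,6$ respectively. As $Y$ is nonsolvable, $e$ is composite.

- If $e\ge8$, then $r(q,e)>n$.
- If $e=6$, then $n\le9$. For $q>2$, $r(q,3)$ and $r(q,6)$ are distinct primes, both at least 7, which is impossible. So $L=L_6(2)$ and $D=63$. But $\delta=3$ gives $n\le6$.
- If $e=4$, then $q\le3$ by (Z), so $L=L_4(3)$.

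*(b) $B=N_2$.* Here $D_p\ge q^{d-2}/2$, which contradicts (1) as $L\notin\mathcal S$.

*(c) $B=N_1$ with $p$ odd.* For $U_{2m}(q)$, $\Omega_{2m+1}(q)$ and $P\Omega^\pm_{2m}(q)$ we have $D_p=q^{2m-1}$, $q^m$ and $q^{m-1}$ respectively. This contradicts (1) unless $Y$ is $G_2(q)$ or $F_4(q)$.

For $G_2(q)$, the number $q^3$ divides $|A_9|$, which is false for $q\ge5$. For $F_4(q)$, (1) gives $q=3$ and $n\le27$, but $73$ divides $D=3^{12}(3^{12}-1)/2$.

*(d) $B=N_1$ or $O^\pm_{2m}(q)$ with $p=2$.* If $B=O^+_{2m}(q)$ or $L=\Omega^-_{2m}(q)$, then $q^m+1$ divides $D$. So does $r(2,2fm)>\max(8,m+2)\ge n$, a contradiction. In row 20, $2^{11}\mid D$ gives $n\ge16$, but $Co_1$ has no element of order 55.

In the remaining cases $L$ is $Sp_{2k}(q)$, $\Omega^+_{2k}(q)$ or $U_k(q)$, and respectively
$$D=\tfrac12q^k(q^k-1),\qquad q^{k-1}(q^k-1),\qquad q^{k-1}\frac{q^k-1}{q+1}.$$
In each case $n\le\max(8,k+2)$. We claim that $q^k=64$.

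Suppose not. Then $r(2,fk)$ divides $D$, so it is at most $n$. As $L\notin\mathcal S$, this forces $q=2$, $k\ge7$ and $r(2,k)=k+1$. In particular $k$ is even.

Since $2^{k-1}$ divides $|A_{k+2}|$, Legendre's formula shows that $k+2$ has at most two nonzero binary digits. So $k\ne12$, and $r(2,k/2)$ exists and divides $D$. It differs from $k+1$, so it equals $k/2+1$. Hence $4\mid k$, and the digit condition makes $k$ a power of 2. But then one of the primes $k+1$, $k/2+1$ is a proper multiple of 3. This proves the claim.

So either $L$ is $Sp_6(4)$, $Sp_{12}(2)$ or $\Omega_{12}^+(2)$, with $D=2016$, or $L=U_6(2)$, with $D=672$. In each case $n=8$. Let $E\cong3^2$ be a Sylow subgroup of $H$, and let $V$ be the natural module.

Suppose $D=2016$. By (Q), $H$ is transitive on the quadratic forms of minus type, with stabilizers of order 10. As $E$ is noncyclic, some $1\ne x\in E$ has $C_V(x)\ne0$. The total number of forms is a power of 2, so $x$ fixes one. We may change this form on the first summand of $V=C_V(x)\perp[V,x]$, so $x$ fixes forms of both types. This contradicts $3\nmid10$.

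Suppose $D=672$. The Schur multiplier of $A_8$ has order 2, so $H$ lifts to $SU_6(2)$. The common eigenspaces of $E$ over $\mathbb F_4$ span $V$ and are mutually orthogonal, so they are nondegenerate. Thus $E$ fixes a nonsingular point, contradicting $3\mid D$.

**Step 4: the postponed cases.** In row 10, $H\le\Omega^\varepsilon_{2m}(2)$ is transitive on the forms of type $-\varepsilon$. By (Q), $\Omega^\varepsilon_{2m}(2)=HN_1$. We have just excluded this.

In row 2 with $B=P_1$, the group $H\le PSp_{2m}(q)$ is transitive on points. By what we have proved, $PSp_{2m}(q)\in\mathcal S$, so $D$ is 40, 63 or 255. The value 63 is excluded by (S), as $n\le8$. The value 255 is excluded as $n\le10$. So $L=L_4(3)$. ∎

## 6. The remaining groups

Keep $A$, $B$ and $D$, and recall that $|B:K|$ divides $c=|H|/D$. We use the following observation.

**(C)** *Let $R$ be an abelian minimal normal subgroup of $B$. If $KR=B$, then $K=B$ or $K$ is a complement to $R$. Moreover, $KR=B$ whenever $B/R$ has no proper subgroup of index dividing $c$.*

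The first part holds because $K\cap R\trianglelefteq KR$, and the second follows from (F).

### 6.1. The groups in Proposition 4

**$L_2(q)$.** Here $n=5$ and $c=5,3,2,1$ for $q=11,19,29,59$. So $K$ is $B$, $11$, $19{:}3$ or $29{:}7$. If $K=19{:}3$, then $H$ meets every conjugate of $K$ trivially. This is impossible, since all subgroups of order 3 in $L$ are conjugate.

**$L_4(3)$.** As $7\nmid|L|$ and $D=40$, we have $n=6$ and $c=9$. By (C), $K=B$.

**$U_3(5)$.** Here $D=126$, $n=7$, $c=20$, and $B=R{:}8$ with $R=5^{1+2}$. The cyclic group $B/R$ is the product of the images of $H\cap B$ and $K$. The first image is proper, so $KR=B$. Now $K\cap R$ has index at most 5 in $R$, and $B/R$ is irreducible on $R/\Phi(R)$. Hence $K=B$.

**$\Omega_{10}^-(2)$.** The natural module is the fully deleted permutation module of $A=A_{12}$, and its 495 singular points correspond to the 4-subsets. Since $11\mid495$ and $A_{11}$ is intransitive on 4-subsets, $H=A_{12}$. Thus $Y=H\cap B=(S_4\times S_8)\cap A_{12}$.

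Write $B=R{:}\Omega_8^-(2)$ with $R=2^8$. The image of $Y$ in $B/R$ is proper and contains an element of order 21. So it lies in neither $Sp_6(2)$ nor $L_2(16){:}2$, and row 9 of Table 2 gives $KR=B$.

If $K$ were a complement, then $|Y\cap K|=|Y|/2^8=1890$. A group of this order is solvable, so it has a Hall subgroup of order 35, which is cyclic. But $S_4\times S_8$ has no element of order 35. Hence $K=B$.

### 6.2. $PSp_4(3)\cong U_4(2)\cong\Omega_6^-(2)$

**Lemma 5.** *If $U_4(2)=S_6K_0$ with $K_0$ proper, then $K_0$ is $3^{1+2}_+{:}Q_8$ or $3^{1+2}_+{:}2.A_4$.*

*Proof.* The hypothesis says that $K_0\le\Omega_6^-(2)$ is transitive on the 36 nonsingular vectors. There are five classes of maximal subgroups. Four of them stabilize, respectively, a singular point, a singular line, a nonsingular point, and a decomposition into three anisotropic 2-spaces. None of these four is transitive. So $K_0$ lies in the fifth, $GU_3(2)=E{:}SL_2(3)$, where $E=3^{1+2}_+$.

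The 12 nonsingular points of the unitary space $\mathbb F_4^3$ form four orthogonal frames. The quotient $SL_2(3)$ permutes these frames as $A_4$. As $K_0$ is transitive on them, it contains a Sylow subgroup $Q_8$.

This $Q_8$ is irreducible on $E/Z(E)$. So either $E\le K_0$, as required, or $K_0\cap E\le Z(E)$. In the second case $K_0$ centralizes the involution of $Q_8$, which is a transvection. Its axis contains some but not all nonsingular points, contradicting transitivity. ∎

For $L=PSp_4(3)$ we have $7\nmid|L|$ and $D\in\{27,36,40,45\}$. So $n=6$ and $A=S_6$, and Lemma 5 applies.

### 6.3. $Sp_6(2)$

Here $n\le8$. By [LPS], the maximal factorizations pair

- $G_2(2)=U_3(3){:}2$ with $O_6^\pm(2)$, $P_1$ or $N_2$;
- $L_2(8){:}3$ with $O_6^\pm(2)$ or $P_1$;
- $O_6^-(2)$ with $O_6^+(2)$ or $P_3$.

Since 5 divides $|A|$, the group $B$ is neither $P_1$ nor $N_2$. It is not $P_3$, as $135\nmid|A_8|$. If $B=O_6^+(2)$, then $H=A_6<\Omega_6^-(2)$ is transitive on nonsingular vectors by (Q). But $H$ lies in the stabilizer $S_6$ of one. Three cases remain.

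**$B=L_2(8){:}3$.** Here $D=960$, $n=8$ and $c=21$. By (F), $K\ge L_2(8)$.

**$B=O_6^-(2)$.** Here $D=28$, so $n=8$ by (S), and $H=\Omega_6^+(2)$. By the parity criterion in (Q), $H\cap B\cong S_6$ lies in $U=\Omega_6^-(2)$. Hence $K\not\le U$ and $U=S_6(K\cap U)$.

By Lemma 5, either $K=B$, or $K$ has index 1 or 3 in $N_B(E)=E{:}GL_2(3)$ and contains $E$. These subgroups are $3^{1+2}_+{:}2.S_4$ and $3^{1+2}_+{:}8{:}2$.

**$B=U_3(3){:}2$.** Here $D=120$, so $n\ge6$ and $c\mid168$. If $K\ge U_3(3)$, then $K=B$, because $H$ has no subgroup of index 240.

Otherwise $K\cap U_3(3)$ lies in $3^{1+2}{:}8$ by (F), and has order divisible by 9. Distinct Sylow 3-subgroups of $U_3(3)$ meet trivially, so $K$ normalizes one of them, say $E$. As $27\nmid|P_1|$, the group $E$ fixes no nonzero vector. It therefore fixes exactly one of the 64 quadratic forms. That form has minus type, since $27\nmid|O_6^+(2)|$. So $K\le O_6^-(2)$, and the previous case applies.

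### 6.4. $Sp_8(2)$

Here $n\le10$, so 17 divides $|K|$. Thus $B$ is $L_2(17)$, $Sp_4(4){:}2$ or $O_8^-(2)$. The first has index greater than $|A_{10}|$. The second has index 24192, which requires a subgroup of order 75 in $A_{10}$, contrary to (S). So $B=O_8^-(2)$, $D=120$ and $n\ge6$.

The only maximal subgroup of $\Omega_8^-(2)$ of order divisible by 17 has index $24192>c$. Hence $K\ge\Omega_8^-(2)$.

Suppose $K=\Omega_8^-(2)$, of index 240. By (S), $n=10$, and $H\cap B$ is generated by $A_7\times3$ and a double transposition $t$. The natural module $V$ is the fully deleted permutation module, since this is the only nontrivial irreducible module of $A_{10}$ of dimension at most 10 [KL, 5.3.5]. So $\dim[V,t]=2$, and $H\cap B\le K$ by (Q). This contradicts $B=(H\cap B)K$. Hence $K=B$.

### 6.5. $\Omega_7(3)$

Here $n\le9$, so $3^5\cdot13$ divides $|K|$. Thus $B$ is $L_4(3){:}2$, $G_2(3)$ or $P_3$, with $D=378$, 1080 or 1120. In the first two cases $n=9$.

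No proper subgroup of $G_2(3)$ has order divisible by $3^5\cdot13$. A proper subgroup of $L_4(3)$ of such order lies in $3^3{:}L_3(3)$ and has a nontrivial normal 3-subgroup. So either $K$ is $G_2(3)$, $L_4(3)$ or $L_4(3){:}2$, or by (BT) we may take $B=P_3=R{:}L_3(3)$, where $R=3^{3+3}$.

In the last case $(n,c)=(8,18)$ or $(9,162)$. The maximal subgroups of $L_3(3)$ have indices 13, 144 and 234, so $KR=B$. Put $Z=Z(R)=\Phi(R)$. Both $Z$ and $R/Z$ are irreducible of order 27, and $3^6\nmid c$. So either $K=B$, or $K\cap R=Z$ and $n=9$.

In the latter case $K/Z$ is a complement in the affine group $3^3{:}L_3(3)$. An element of order 13 has orbits of lengths 1, 13, 13 on the affine space, and $L_3(3)$ has no subgroup of index 14 or 27. So $K/Z$ fixes a point, and $K$ is conjugate to $Z{:}L_3(3)=3^3{:}L_3(3)$.

### 6.6. $P\Omega_8^+(3)$

This group has no element of order 21, so $n\le9$ and 13 divides $|K|$. There are two possibilities for $B$.

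- $B=\Omega_7(3)$, with $D=1080$, $n=9$ and $c=168$. Proper subgroups of $B$ have index at least 351, so $K=B$.
- $B=3^6{:}L_4(3)$, with $D=1120$, $n\in\{8,9\}$ and $c\mid162$. By (C), $K=B$.

### 6.7. $\Omega_8^+(2)$

Again there is no element of order 21, so $n\le9$. The maximal subgroups of index dividing $|A_9|$ are
$$Sp_6(2),\quad 2^6{:}A_8,\quad A_9,\quad (3\times U_4(2)){:}2,\quad (A_5\times A_5){:}2^2,$$
with $D=120,\ 135,\ 960,\ 1120,\ 12096$.

The last is impossible. It would give $n=9$ and $|H\cap B|=15$. Counting in $H$, an element $x$ of order 5 would fix $|C_H(x)|\cdot4/15=16$ cosets of $B$. But $|C_L(x)|=300$ and $B$ has 624 elements of order 5. So, counting in $L$, it fixes at most $300\cdot624/14400=13$ cosets.

**$n\le7$.** Then $D=120$, $n\ge6$ and $c\mid21$. So $K=Sp_6(2)$.

**$n=8$.** We apply (F) to each $B$.

- If $B=Sp_6(2)$, then $c=168$. So $K=B$, or $K$ has index at most 6 in $U_4(2){:}2$ and therefore lies in $\mathcal U$.
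- If $B=A_9$, then $c=21$ and $K=B$.
- If $B=(3\times U_4(2)){:}2$, then $c=18$. So $K\ge U_4(2)$ and $K\in\mathcal U$.

**$n=9$.** Now 960 divides $|K|$, and $B\ne A_9$ by (S). The lists of maximal subgroups give three facts.

- A proper subgroup of $U_4(2)$ of order divisible by 160 lies in $2^4{:}A_5$, so it has a nontrivial normal 2-subgroup.
- No proper subgroup of $A_8$ has order divisible by 480.
- A proper subgroup of $Sp_6(2)$ of order divisible by 960 lies in $U_4(2){:}2$, $S_8$ or $2^5{:}S_6$. In the last case it has a nontrivial normal 2-subgroup.

Hence if $O_2(K)=1$, then $K$ is $Sp_6(2)$, $S_8$, $A_8$ or a member of $\mathcal U$.

Suppose $O_2(K)\ne1$. By (BT) we may take $B=R{:}A_8$, where $R=2^6$ is the fully deleted permutation module. Use bars for images in $B/R=A_8\cong GL_4(2)$.

The group $H\cap B$ has index 135 in $A_9$, so it is $2^3{:}L_3(2)$. Its image is $2^3{:}L_3(2)$ or $L_3(2)$, and fixes a point or a hyperplane of $\mathbb F_2^4$. By (F), $\overline K$ is therefore transitive on the 15 nonzero vectors. By the list of affine 2-transitive groups of degree 16 (see [DM, §7.7]), $\overline K$ is $15$, $15{:}2$ or $15{:}4$, or contains $S=SL_2(4)$. In $A_8$, the group $S$ is the alternating group on five of the eight points.

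Take $x\in\overline K$ of order 5, choosing $x\in S$ in the last case. Then $R=U\oplus W$, where $U=[R,x]$ has order 16 and is irreducible under $x$, and $W=C_R(x)$ has order 4. So either $U\le K$ or $K\cap R\le W$. The second alternative is impossible:

- If $|K\cap R|\le2$, then 480 divides $|\overline K|$. So $\overline K=A_8$, and $K\cong A_8$ by (C). This contradicts $O_2(K)\ne1$.
- If $K\cap R=W$, then 240 divides $|\overline K|$. But $\overline K$ lies in the stabilizer of a 3-set, which has order 360.

Thus $U\le K$.

Suppose $\overline K\le15{:}4$. Its subgroup of order 3 is irreducible on $W$, so $K\cap R$ is $R$ or $U$. Since 64 divides $|K|$, the group $K$ is $2^6{:}15$, $2^6{:}15.2$, $2^6{:}15.4$ or $2^4{:}15.4$. The last extension splits by the Frattini argument, as $C_U(x)=1$.

Finally, suppose $S\le\overline K$. Then $R{:}S=W\times(U{:}S)$, and $K_1=K\cap(R{:}S)$ satisfies $K_1W=R{:}S$. Hence $K_1'=(R{:}S)'=U{:}S$, and $2^4{:}A_5\le K\le2^6{:}A_8$.

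This proves Theorem 2, and with §3 it proves Theorem 1. ∎
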